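\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Integral manifolds of the $N$-body problem in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integral manifolds of the $N$-body problem can change their topology at relative equilibria and at infinity.
We determine the critical values at infinity for every number of bodies, every dimension, all masses and all
angular momenta, and show that away from the critical values the energy-momentum map is locally trivial.
For 3 bodies in $\R^4$ this proves a conjecture of Albouy and Dullin.
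In dimension $2N-2$, when the frequencies of the angular momentum are equal, we show that the effective potential is a
convex function of the inverse Gram matrix. For all $N$ and all masses there is then exactly one relative equilibrium,
and the homology of every integral manifold can be read off from the lattice of partitions of the bodies.
For generic masses there is exactly one bifurcation value for each partition,
and an open set of nearby angular momenta has exactly $(N-1)!$ relative equilibria.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge 3$ bodies with positive masses $m_i$ and positions $r_i\in\R^d$ obey Newton's equations
\[
   m_i\ddot r_i=\nabla_{r_i}U,\qquad U=\sum_{i<j}\frac{m_im_j}{\rho_{ij}},\qquad \rho_{ij}=|r_i-r_j| .
\]
We keep the centre of mass at the origin. The remaining classical integrals are the energy and the angular momentum,
\[
   H=\tfrac12\sum m_i|\dot r_i|^2-U,\qquad L=\sum m_i(\dot r_ir_i^t-r_i\dot r_i^t)\in so(d).
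\]
We write $\pm i\mu_1,\dots,\pm i\mu_k$, with $\mu_1\ge\dots\ge\mu_k>0$, for the non-zero eigenvalues of $L$,
and call the $\mu_a$ its frequencies. Let $\cM_L$ be the set of states with angular momentum $L$.
Its subset $\cM_{L,h}$ of energy $h$ is an integral manifold.

Our subject is the problem of Birkhoff \cite{Birkhoff27} and Smale \cite{Smale70}:
find the values at which $\cM_{L,h}$ changes its topology, and describe it in between.
Relative equilibria account for some of these values. Others come from infinity, because $H$ is not proper on $\cM_L$.
Smale treated $d=2$. For $d=3$ the case $L=0$ was studied by Cabral \cite{Cabral73}, the critical points at infinity were
found by Albouy \cite{Albouy93}, and the homology for three bodies was computed by McCord, Meyer and Wang \cite{MMW98}.
For general $N$ the answer in these dimensions depends on the planar central configurations, which are not known.

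A motion of $N$ bodies can span up to $2N-2$ dimensions \cite{AC98}.
Dullin and Scheurle \cite{DS20} reduced the 3-body problem in $\R^4$ and found local minima of the energy.
These give compact components of integral manifolds, and so a negative answer to the 4-dimensional version of
Herman's question on the density of unbounded orbits \cite{Herman98}.
They noticed that their minima limit to Albouy's critical values at infinity, and they asked for an analysis
of the bifurcations at infinity of the $N$-body problem from higher dimensions.
Albouy and Dullin \cite{AD20,AD23} proved that for 3 bodies in $\R^4$ and $L$ of rank 4 the energy attains its infimum.
In \cite{AD23} they conjectured that the negative critical values at infinity are six explicit numbers,
and that compactness is lost at one of them.

Our first main theorem settles the question of Dullin and Scheurle for all $N$, $d$ and $L$.
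A critical point at infinity is a splitting into clusters which rotate rigidly with one common angular velocity, and which
between them carry some of the frequencies of $L$ exactly. The remaining frequencies are carried, at no cost in energy,
by the motion of the clusters relative to each other. Theorem~\ref{thm:four} draws the consequence for 3 bodies in $\R^4$:
the conjecture is true, and the topology does change at each of the six values.

Our second main result solves the problem of Birkhoff and Smale, at the level of homology, for $d=2N-2$ and
$\mu_1=\dots=\mu_{N-1}$. Each set of bodies then has exactly one relative equilibrium.
The bifurcation values are among the sums of their energies over the partitions of the bodies, and the homology of
$\cM_{L,h}$ is determined by the partially ordered set of partitions with energy at most $h$ (Theorem~\ref{thm:top}).
To our knowledge this is the first case with $L\ne0$ in which the answer is known for all $N$ and all masses.
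The last section counts the relative equilibria when the frequencies are separated slightly.
For general $L$ we locate every possible bifurcation value in terms of relative equilibria,
but we do not claim that the topology changes at each of them.

The picture of a critical point at infinity as a family of clusters is Albouy's \cite{Albouy93}.
The passage from a gradient bound in a complete metric to a fibration is standard, see \cite{Rabier97}.
The action of the symplectic group on $\cM_L$ comes from \cite{AC98}.
The convexity rests on a classical property of Schur complements \cite{Anderson71}.

\section{Translation Reduction}

Put $n=N-1$ and identify $\R^n$ with the orthogonal complement of $(\sqrt{m_1},\dots,\sqrt{m_N})$ in $\R^N$.
Restricted to this space, the matrices with columns $\sqrt{m_i}\,r_i$ and $\sqrt{m_i}\,\dot r_i$ become $d\times n$
matrices $x$ and $v$. A state is the $d\times 2n$ matrix $z=(x,v)$. With $\epsilon_i$ the standard basis of $\R^N$, let
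\[
   e_{ij}=\epsilon_i/\sqrt{m_i}-\epsilon_j/\sqrt{m_j}\in\R^n,\qquad\text{so that}\quad r_i-r_j=xe_{ij}.
\]
Matrices carry the scalar product $\langle a,b\rangle=\tr a^tb$. Then
\[
   H=K-U,\quad K=\tfrac12|v|^2,\qquad L=vx^t-xv^t=zJz^t,\quad J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},
\]
and the force is $F=\nabla U=-xA$ with $A=\sum_{i<j}m_im_j\rho_{ij}^{-3}e_{ij}e_{ij}^t$.
For $\Omega\in so(d)$ put $L_\Omega=\frac12\langle\Omega,L\rangle=\langle v,\Omega x\rangle$. We have
\begin{equation}\label{eqn:dH}
   d(H-L_\Omega)=\langle v-\Omega x,\delta v\rangle+\langle\Omega v-F,\delta x\rangle .
\end{equation}
A relative equilibrium is a state at which this form vanishes for some $\Omega$.

On the collision-free phase space we use the Riemannian metric
\begin{equation}\label{eqn:metric}
   \|(\delta x,\delta v)\|^2=\sum_{i<j}\frac{|\delta x\,e_{ij}|^2}{\rho_{ij}^2}+\frac{|\delta v|^2}{1+|v|^2}.
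\end{equation}
It is complete, because $\log\rho_{ij}$ and $|v|$ stay bounded on a curve of finite length.
The vector fields $(x,-v)$ and $(Mx,Mv)$, where $M$ is a fixed $d\times d$ matrix, have bounded norm.
Define the \emph{slope} of the energy at $z$ as
\[
   \sigma(z)=\min_{\Omega\in so(d)}\|d(H-L_\Omega)\| .
\]
We call $h$ a \emph{critical value at infinity} for $L$ if there is a sequence in $\cM_L$ without convergent subsequence
along which $H\to h$ and $\sigma\to0$.

The set $\cM_L$ can be singular when $\rank L<d-1$. The first Lemma allows us to ignore this.
If $\Theta J+J\Theta^t=0$, then the linear vector field $z\mapsto z\Theta$ preserves $L$ on the whole phase space.

\begin{Lemma}\label{lem:sp}
For every state $z$ there is such a $\Theta$ with $\|z\Theta\|\le1$ and $dH(z\Theta)=\sigma(z)$.
\end{Lemma}
\begin{proof}
Let $E$ be the column space of $z$. Tangent vectors with columns in $E$ are orthogonal to those with columns in $E^\perp$,
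and for $\Omega\in so(E)$ the form \eqref{eqn:dH} vanishes on the latter.
By the rule of Lagrange multipliers, applied to the former, there is a vector $\xi$ with columns in $E$ such that
$dL(\xi)=0$, $\|\xi\|\le1$ and $dH(\xi)=\sigma(z)$.

Write $\xi=zTJ^{-1}$, and let $\Pi$ be the orthogonal projection onto the row space of $z$.
The equation $dL(\xi)=z(T-T^t)z^t=0$ says that $\Pi T\Pi$ is symmetric. Hence $T'=\Pi T+T^t\Pi-\Pi T\Pi$ is symmetric,
and $zT'=zT$. Take $\Theta=T'J^{-1}$.
\end{proof}

\section{Critical points at infinity}

Let $\cP$ be a partition of the bodies into $b$ clusters, and write $i\sim j$ for bodies in the same cluster.
For a cluster $C$ let $D_C$ be the span of the $e_{ij}$ with $i,j\in C$. These spaces are mutually orthogonal,
and their sum $D_\cP$ has codimension $b-1$ in $\R^n$.
Restriction to $D_\cP$ and to $D_\cP^\perp$ splits a state as $z=z'+z''$.
The first part describes the clusters relative to their centres of mass, the second describes these centres.
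Accordingly $L=L'+L''$. We also write $U=U'+U''$, where $U'$ collects the pairs with $i\sim j$ and depends on $x'$ only,
and we put $F'=\nabla U'$.

A \emph{cluster equilibrium} is a partition together with a $z'$ such that, for some $\Omega\in so(d)$,
\begin{equation}\label{eqn:cluster}
   v'=\Omega x',\qquad F'=\Omega v' .
\end{equation}
Thus each cluster is a relative equilibrium by itself, and all of them have the same angular velocity.
The energy of the cluster equilibrium is $\frac12|v'|^2-U'$. Let $E$ be the column space of $z'$. It is also the range of
\begin{equation}\label{eqn:G}
   G=v'v'^t-F'x'^t=v'v'^t+\sum_{i<j,\ i\sim j}m_im_j\rho_{ij}^{-3}(x'e_{ij})(x'e_{ij})^t .
\end{equation}
Equations \eqref{eqn:cluster} give $\Omega E\subset E$ and $\Omega L'=-G$. Hence $L'$ has range $E$.
We say that the cluster equilibrium \emph{fits} $L$ if
\begin{equation}\label{eqn:fit}
   L'(L-L')=0,\qquad \rank(L-L')\le 2b-2,\qquad\text{and}\quad E\ne\R^d\ \text{ if }b>1 .
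\end{equation}
The first condition says that $L'$ is the restriction of $L$ to an invariant subspace,
so that the frequencies of $L'$ are some of the frequencies of $L$.

Let $\Sigma(L)$ be the set of energies of the cluster equilibria that fit $L$, and let $\Sigma_\infty(L)$ be the set
obtained from those with $b>1$. Those with $b=1$ are the relative equilibria in $\cM_L$.

\begin{Lemma}\label{lem:PS}
Let $z_\nu$ be states whose angular momenta $L_\nu$ converge to $L$ and have the same rank as $L$.
Suppose that $H\to h$ and $\sigma/(1+K)\to0$ along this sequence. Then $h\in\Sigma(L)$.
If the sequence has no convergent subsequence, then $h\in\Sigma_\infty(L)$.
\end{Lemma}
\begin{proof}
The bounded field $(x,-v)$ preserves $L$, and $dH(x,-v)=U-2K=-K-H$. Thus $K+H=o(1+K)$.
It follows that $K$ and $U$ are bounded, that $\sigma\to0$, and that the $\rho_{ij}$ are bounded away from zero.
Pass to a subsequence along which each $\rho_{ij}$ either converges or tends to infinity.
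This defines a partition $\cP$, and we may assume that $z_\nu'$ converges to some $z'$.
We have $U''\to0$, and $|dU''(\delta x)|\le U''\|\delta x\|$.
If $b=1$ the subsequence converges.

Let $\Omega_\nu$ realise the minimum in the definition of $\sigma(z_\nu)$.
We evaluate \eqref{eqn:dH} on three kinds of bounded vectors. A bounded $\delta v$ gives
\begin{equation}\label{eqn:a}
   v'_\nu-\Omega_\nu x'_\nu\to0,\qquad v''_\nu-\Omega_\nu x''_\nu\to0 .
\end{equation}
A bounded $\delta x'$ gives
\begin{equation}\label{eqn:b}
   \Omega_\nu v'_\nu-F'_\nu\to0 .
\end{equation}
The vector $\delta x=Mx''_\nu$ is bounded for each fixed $M$, because
$|x''_\nu e_{ij}|\le\rho_{ij}+|x'_\nu e_{ij}|$. It does not change $U'$, and so
\begin{equation}\label{eqn:c}
   \Omega_\nu v''_\nu\,x''^{\,t}_\nu\to0 .
\end{equation}
The trace of \eqref{eqn:c} is $-\langle v''_\nu,\Omega_\nu x''_\nu\rangle$.
With \eqref{eqn:a} we get $v''_\nu\to0$ and $\Omega_\nu x''_\nu\to0$. In particular $h$ is the energy of $z'$.
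Moreover $\Omega_\nu L''_\nu\to0$ by \eqref{eqn:c}, and $\Omega_\nu L'_\nu\to-G$ by \eqref{eqn:a} and \eqref{eqn:b},
where $G$ is given by \eqref{eqn:G}. Therefore
\begin{equation}\label{eqn:OL}
   \Omega_\nu L_\nu\to-G .
\end{equation}

The multipliers $\Omega_\nu$ need not be bounded, but \eqref{eqn:OL} controls the part that matters.
Since the rank is constant, the orthogonal projections $\Pi_\nu$ onto the range of $L_\nu$ converge to the
projection $\Pi$ for $L$, and the pseudo-inverses $L_\nu^+$ converge to $L^+$. So $\Omega_\nu\Pi_\nu$ converges to
$\Omega=-GL^+$. By \eqref{eqn:OL} we have $G\Pi=G$. As $G$ is symmetric, its range $E$ lies in the range of $L$,
and $\Omega$ has range $E$. Consequently $\Omega=\lim\Pi_\nu\Omega_\nu\Pi_\nu$ is antisymmetric, and by transposition
$\Pi_\nu\Omega_\nu\to\Omega$. Multiplying \eqref{eqn:a} and \eqref{eqn:b} by $\Pi_\nu$ now gives \eqref{eqn:cluster}.

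It remains to check \eqref{eqn:fit}. We have $\Omega L'=-G=\Omega L$, so $L-L'$ has its range in $\ker\Omega=E^\perp$,
where $L'$ vanishes. The matrix $L-L'$ is the limit of the $L''_\nu$, whose rank is at most $2b-2$.
Finally, if $E=\R^d$, then $\Omega_\nu$ converges to an invertible matrix.
Then $\Omega_\nu x''_\nu\to0$ forces $x''_\nu\to0$, which is possible only for $b=1$.
\end{proof}

\begin{Lemma}\label{lem:conv}
The set $\Sigma(L)$ is finite, and every element of $\Sigma_\infty(L)$ is a critical value at infinity.
\end{Lemma}
\begin{proof}
Up to rotation there are finitely many possibilities for $L'$. Fix one of them, with range $E$, and fix $\cP$.
Since $L'$ is invertible on $E$, the vectors $(Mx',Mv')$ with $M$ an endomorphism of $E$ show that $L'$ is a regular value
of the angular momentum on the space of all $z'$ with columns in $E$.
Cluster equilibria are critical points of the semi-algebraic function $\frac12|v'|^2-U'$ on its level set.
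Such a function has finitely many critical values \cite[Chapter 9]{BCR98}.

Now let a cluster equilibrium with $b>1$ fit $L$. We may assume that $\Omega$ vanishes on $E^\perp$.
By \eqref{eqn:fit} we can write $L-L'=v''x''^t-x''v''^t$, where $x''\ne0$ and $v''$ have their columns in $E^\perp$.
Replacing $(x'',v'')$ by $(x''g,v''g^{-t})$ with a generic $g\in GL(D_\cP^\perp)$, we get $x''e_{ij}\ne0$ for $i\not\sim j$.
The states $(x'+sx'',v'+v''/s)$ lie in $\cM_L$, and as $s\to\infty$ their energy tends to that of $z'$.
At these states \eqref{eqn:dH} equals $\langle v''/s,\delta v\rangle-dU''(\delta x)$, which has norm $O(1/s)$.
\end{proof}

We can now state the first main theorem.

\begin{Theorem}\label{thm:bif}
Let the masses, the dimension $d$ and the angular momentum $L$ be arbitrary.
The critical values at infinity are exactly the elements of $\Sigma_\infty(L)$.
If $h$ does not belong to the finite set $\Sigma(L)$, then the energy-momentum map is a trivial topological fibration
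over a neighbourhood of $(h,L)$ in
\[
   \R\times\{\tilde L\in so(d):\rank\tilde L=\rank L\}.
\]
The fibration is smooth if $\rank L\ge d-1$.
\end{Theorem}
\begin{proof}
The first statement is contained in the two preceding Lemmas. Let $h\notin\Sigma(L)$.
By Lemma~\ref{lem:PS} there are $c>0$ and a neighbourhood $\mathcal O$ of $(h,L)$ such that $\sigma\ge c(1+K)$ on the
preimage of $\mathcal O$. Normalise the linear fields of Lemma~\ref{lem:sp} and glue them with a partition of unity.
This gives a smooth vector field $X$, defined near that preimage, with
\[
   dL(X)=0,\qquad dH(X)=1,\qquad \|X\|\le\frac{2}{c(1+K)} .
\]
Over $\mathcal O$ we have $|dH(Mx,Mv)|\le|M|(2K+U)=O(|M|(1+K))$. Hence
\[
   X_M=(Mx,Mv)-dH(Mx,Mv)\,X
\]
is bounded. It preserves $H$, and its flow moves $L$ along $e^{sM}Le^{sM^t}$.
As the metric is complete, the flows of $X$ and $X_M$ exist as long as the values of the integrals stay in $\mathcal O$.

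Choose a linear space of matrices $M$ for which $M\mapsto e^MLe^{M^t}$ is a chart, near $L$, of the antisymmetric
matrices of that rank. The flow of $X_M$ for time 1, followed by the flow of $X$ for time $\tilde h-h$, maps $\cM_{L,h}$ onto
the fibre over $(\tilde h,e^MLe^{M^t})$. This map depends smoothly on $M$ and $\tilde h$, and is inverted by reversing the flows.
If $\rank L\ge d-1$, then $L$ is a regular value and all the sets involved are manifolds.
\end{proof}

\section{Dimension four}

A planar central configuration with moment of inertia $I$ gives a relative equilibrium for each angular momentum $\ell$.
Its energy is $-c/\ell^2$ and its angular velocity is $2c/\ell^3$, where $c=IU^2/2$ does not depend on the size.
If several planar clusters have the same angular velocity and total angular momentum $\mu$, then their total energy is
\begin{equation}\label{eqn:albouy}
   -\frac1{\mu^2}\Big(\sum_C c_C^{1/3}\Big)^3 ,
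\end{equation}
where a single body contributes $c_C=0$.

For $d=2$ the last condition in \eqref{eqn:fit} leaves only the value $0$ at infinity.
For $d=3$ we obtain the numbers \eqref{eqn:albouy} with $\mu=\mu_1$, as in \cite{Albouy93}.
For $d=4$ and $\rank L=4$ the space $E$ is zero or an invariant plane of $L$, and the condition on the rank always holds.
Thus \emph{for any number of bodies in $\R^4$ the critical values at infinity are two copies of Albouy's values,
one with $\mu=\mu_1$ and one with $\mu=\mu_2$.} This accounts for the appearance of Albouy's values in \cite{DS20}.
For $N=3$ the constants are
\[
   c_{ij}=\frac{(m_im_j)^3}{2(m_i+m_j)}=\frac{(m_im_j)^2}{2|e_{ij}|^2}.
\]

The following estimate is taken from \cite{AD20}.

\begin{Lemma}\label{lem:nocoll}
If $\rank L=2n$, then $|v|\,\rho_{ij}\ge\mu_n|e_{ij}|$ on $\cM_L$.
\end{Lemma}
\begin{proof}
Write $a\wedge a'=aa'^t-a'a^t$ and $e=e_{ij}/|e_{ij}|$. The matrix $L-ve\wedge xe$ has rank at most $2n-2$.
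Hence the operator norm of $ve\wedge xe$ is at least $\mu_n$, and it is at most $|v|\,|xe|$.
\end{proof}

To detect changes of topology we use the cohomology at infinity of a space $\cM$.
This is the direct limit of $H^*(\cM\setminus\mathcal K;\mathbb Q)$ over the compact subsets $\mathcal K$,
and it is a topological invariant. Its dimension in degree 0 is the number of ends.

\begin{Theorem}\label{thm:four}
For 3 bodies in $\R^4$ and $\rank L=4$, the critical values at infinity are $0$ and the six numbers $-c_{ij}/\mu_a^2$.
Let $h<0$ be different from them, and let $n_a$ be the number of pairs $ij$ with $-c_{ij}/\mu_a^2<h$.
Then $\cM_{L,h}$ has $n_2$ ends, and its first cohomology at infinity has dimension $2n_2-n_1$.
In particular the topology changes at each of the six values, and compactness is lost at the lowest one.
\end{Theorem}
\begin{proof}
The list of values follows from Theorem~\ref{thm:bif}.
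By Lemma~\ref{lem:nocoll} and $K=h+U$, the velocities are bounded on $\cM_{L,h}$ and the distances are bounded below.
Since $U\ge-h$, the smallest distance is bounded above.
So outside a compact set $\cM_{L,h}$ falls into three parts, in each of which one pair $ij$ is close and the third body is far away.

Consider one part. In a basis of $\R^2$ starting with $e_{ij}/|e_{ij}|$ write $x=(q,su)$ and $v=(p,P)$, where $u\in S^3$ and
$s$ is large. The equation $L=p\wedge q+sP\wedge u$ is equivalent to the following two conditions:
$L$ and $p\wedge q$ agree as bilinear forms on $u^\perp$, and
\[
   P=P_u\,u+(L-p\wedge q)u/s\quad\text{for some }P_u\in\R .
\]
Let $\mathcal W$ be the set of $(u,q,p,P_u)$ that satisfy the first condition.
The energy is a smooth function on $\mathcal W$ that depends smoothly on $1/s$, and at $1/s=0$ it equals
\[
   H_\infty=\tfrac12|p|^2+\tfrac12P_u^2-\sqrt{2c_{ij}}\,/|q| .
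\]
If $L=\mu_1\epsilon_1\wedge\epsilon_2+\mu_2\epsilon_3\wedge\epsilon_4$, then its restriction to $u^\perp$ has rank 2 and frequency
$\ell$, where
\[
   \ell^2=\mu_2^2(u_1^2+u_2^2)+\mu_1^2(u_3^2+u_4^2).
\]
The projections of $q$ and $p$ to $u^\perp$ lie in the plane of this restriction and span the area $\ell$.
We describe them by polar coordinates $(r,\theta)$ and a radial momentum $p_r$.
Thus $\mathcal W$ is a 9-dimensional bundle over $S^3$, and with $q_u$, $p_u$ the components along $u$,
\[
   H_\infty=\tfrac12(p_r^2+p_u^2+P_u^2)+\frac{\ell^2}{2r^2}-\frac{\sqrt{2c_{ij}}}{\sqrt{r^2+q_u^2}} .
\]
The sublevel sets below $0$ are compact. On each fibre the only critical points form a non-degenerate circle of minima,
with value $-c_{ij}/\ell^2$. So the critical values of $H_\infty$ are $-c_{ij}/\mu_2^2$ and $-c_{ij}/\mu_1^2$.
As $h$ is a regular value, the part under consideration is diffeomorphic to $H_\infty^{-1}(h)\times(s_0,\infty)$.

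Below $-c_{ij}/\mu_2^2$ the level $H_\infty^{-1}(h)$ is empty. If $\mu_1>\mu_2$, the minimum of $H_\infty$ is attained on a
non-degenerate 2-torus, so between the two critical values the level is an $S^6$-bundle over this torus.
It is connected and has first Betti number 2.
Between $-c_{ij}/\mu_1^2$ and $0$ the level is a bundle over $S^3$ with fibre $S^1\times S^4$.
It is connected and has first Betti number 1. Adding the three parts gives the result.
\end{proof}

\section{Rotation Reduction}

From now on $d=2n=2N-2$. We first take all frequencies equal, and by the scaling symmetry we take them equal to 1.
Then the angular momentum $L_0$ is a complex structure on $\R^{2n}$, and its isotropy group is $U(n)$.

\begin{Lemma}\label{lem:red}
There is a diffeomorphism from $\cM_{L_0}$ to the set of triples $(g,Z,w)$, where $g\in U(n)$, $Z$ is a positive definite
$n\times n$ matrix and $w\in\R^{n(n+1)/2}$. The isotropy group acts on $g$ only, $Z=(x^tx)^{-1}$, and
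\begin{equation}\label{eqn:Hred}
   H=\tfrac12|w|^2+V(Z),\qquad V(Z)=\tfrac12\tr Z-\sum_{i<j}\frac{m_im_j}{(e_{ij}^tZ^{-1}e_{ij})^{1/2}} .
\end{equation}
\end{Lemma}
\begin{proof}
The equation $zJz^t=L_0$ makes $z$ invertible and is equivalent to $z^tL_0z=J$, that is to
\[
   x^tL_0x=0,\qquad x^tL_0v=-I,\qquad v^tL_0v=0 .
\]
Let $B=x^tx=Z^{-1}$. The first equation says that the columns of $xB^{-1/2}$ form a unitary basis, which is $g$.
The other two say that $v=xY+L_0xZ$ with $Y$ symmetric. Hence $|v|^2=\tr(YBY)+\tr Z$.
Finally $Y\mapsto\tr(YBY)$ is a positive definite quadratic form on the symmetric matrices.
Its square root defines a linear coordinate $w$, depending smoothly on $B$, in which the form is $|w|^2$.
\end{proof}

Hence $\cM_{L_0,h}=U(n)\times\cR_h$, where the reduced integral manifold $\cR_h$ is the level set of \eqref{eqn:Hred}.

\section{Effective Potential}

The point of using $Z$ rather than the Gram matrix $B$ is the identity
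\[
   (e_{ij}^tZ^{-1}e_{ij})^{-1}=f_{ij}(Z),\qquad f_{ij}(Z):=\inf\{\xi^tZ\xi:\ \xi\cdot e_{ij}=1\}.
\]
The right hand side is defined for all positive semi-definite $Z$.
As an infimum of linear functions it is concave and upper semi-continuous, and it increases with $Z$.
We use it to extend
\[
   V(Z)=\tfrac12\tr Z-\sum m_im_j\sqrt{f_{ij}(Z)}
\]
to the closed cone $Z\ge0$. The singular matrices represent configurations at infinity.

\begin{Lemma}\label{lem:convex}
The function $V$ is convex and lower semi-continuous on the closed cone, and its sublevel sets are compact.
On the open cone its Hessian is positive definite. It has a unique minimum point $Z_*$, and $Z_*$ is positive definite.
\end{Lemma}
\begin{proof}
The square root of a non-negative concave function is concave. This gives the first two properties.
The choice $\xi=e_{ij}/|e_{ij}|^2$ shows that $f_{ij}\le\tr Z/|e_{ij}|^2$, and so
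\begin{equation}\label{eqn:below}
   V(Z)\ge\tfrac12\tr Z-\sqrt{\tr Z}\,\sum_{i<j}\sqrt{2c_{ij}} .
\end{equation}
Hence the sublevel sets are compact and the minimum is attained.

Along a straight line in the open cone we have
$(\sqrt f)''=f''/(2f^{1/2})-f'^2/(4f^{3/2})$ for each $f=f_{ij}$, and both terms are non-positive.
If $V''=0$, then every $f_{ij}'$ vanishes. The mutual distances determine $B$, so this implies $Z'=0$.

Suppose that $Z$ is singular. Some $e_{ij}$ is not orthogonal to its kernel. For this pair $f_{ij}(Z)=0$, while
$f_{ij}(Z+sI)\ge s/|e_{ij}|^2$. The other $f_{ij}$ do not decrease when $sI$ is added. So $V(Z+sI)<V(Z)$ for small $s>0$.
Therefore every minimum point lies in the open cone, where there is at most one.
\end{proof}

Relative equilibria are the critical points of $H$ on $\cM_{L_0}$. We have proved:

\begin{Theorem}\label{thm:unique}
For any number of bodies and any positive masses, $\cM_{L_0}$ contains exactly one relative equilibrium up to rotation.
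It is the non-degenerate global minimum of the reduced Hamiltonian \eqref{eqn:Hred}.
\end{Theorem}

The same construction applies to each cluster $C$ by itself, with $D_C$ in place of $\R^n$.
Denote its effective potential by $V_C$ and the minimum of $V_C$ by $h_C$, with $h_C=0$ for a single body.
For a pair, $h_C=-c_{ij}$. For a partition define
\[
   h_\cP=\sum_{C\in\cP}h_C .
\]
Let $Z_C$ be the compression of $Z$ to $D_C$. Restricting $\xi$ to $D_C$ in the definition of $f_{ij}$ gives
\begin{equation}\label{eqn:compress}
   f_{ij}(Z)\le f_{ij}(Z_C)\qquad\text{for }i,j\in C .
\end{equation}

\begin{Lemma}\label{lem:face}
Let $P\ge0$ be a symmetric $n\times n$ matrix, and let $\cP(P)$ be the partition in which $i\sim j$ if and only if $Pe_{ij}=0$.
Then the minimum of $V$ on the face $\{Z\ge0:\ ZP=0\}$ is $h_{\cP(P)}$.
If $\cQ$ is strictly coarser than $\cP$, then $h_\cQ<h_\cP$.
\end{Lemma}
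\begin{proof}
The relation is transitive because $e_{ij}+e_{jk}=e_{ik}$. Let $ZP=0$.
If $i\not\sim j$, then a multiple of $Pe_{ij}$ is admissible as $\xi$, and $f_{ij}(Z)=0$.
With \eqref{eqn:compress} we get $V(Z)\ge\sum_CV_C(Z_C)\ge h_{\cP(P)}$.
Equality holds for the direct sum of the minimum points of the $V_C$, extended by zero, and this matrix lies on the face.

Now let $C$ be the union of two disjoint clusters $C_1$ and $C_2$.
By what we have just proved, $V_C$ takes the value $h_{C_1}+h_{C_2}$ at a singular matrix.
Lemma~\ref{lem:convex} gives $h_C<h_{C_1}+h_{C_2}$.
\end{proof}

\begin{Lemma}\label{lem:values}
The set $\Sigma(L_0)$ consists of the numbers $h_\cP$.
For masses outside a proper analytic subset these numbers are pairwise distinct.
\end{Lemma}
\begin{proof}
If a cluster equilibrium fits $L_0$, then $\rank L'\ge2n-(2b-2)=2\dim D_\cP$.
The rank cannot be larger, so $L'$ is a complex structure on a space of dimension $2\dim D_\cP$.
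Lemma~\ref{lem:red} applies with $D_\cP$ in place of $\R^n$ and $U'$ in place of $U$.
The resulting effective potential is convex, and by \eqref{eqn:compress} its minimum is $h_\cP$,
attained at a positive definite matrix. So $h_\cP$ is its only critical value.
Conversely its minimum point gives a cluster equilibrium that fits $L_0$.

Each $h_\cP$ is analytic in the masses, because the minima are unique and non-degenerate.
If $\cP\ne\cQ$, we may assume that bodies 1 and 2 are in the same cluster of $\cP$ but not of $\cQ$.
Let $m_1=m_2=1$ and let the other masses tend to zero. Then $h_\cP\le-c_{12}$ by Lemma~\ref{lem:face},
while $h_\cQ\to0$ by \eqref{eqn:below}. So $h_\cP-h_\cQ$ does not vanish identically.
\end{proof}

\section{Integral manifolds for equal frequencies}

Let $\Delta_h$ be the order complex of the set of partitions $\cP$ with at least two clusters and $h_\cP\le h$.
Its vertices are these partitions, and its simplices are the chains with respect to refinement.
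Reduced homology and cohomology have integer coefficients, with the usual convention $\tilde H^{-1}(\emptyset)=\Z$.
The second main theorem describes all the integral manifolds.

\begin{Theorem}\label{thm:top}
Let $N$ and the masses be arbitrary, and let $h_{\min}=V(Z_*)$. Then $\cM_{L_0,h}=U(N-1)\times\cR_h$, where $\cR_h$ is empty for
$h<h_{\min}$ and is a point for $h=h_{\min}$.
For $h>h_{\min}$ it is homeomorphic to an open subset of the sphere of dimension $N(N-1)-1$, and
\begin{equation}\label{eqn:alex}
   \tilde H_i(\cR_h)\cong\tilde H^{N(N-1)-2-i}(\Delta_h)\qquad\text{for all }i .
\end{equation}
It is the whole sphere if and only if $h<h_\cP$ for every partition into two clusters.
The topology can change only at the values $h_\cP$. For masses outside a proper analytic subset these are distinct,
and the homology of $\cM_{L_0,h}$ changes at every one of them.
\end{Theorem}
\begin{proof}
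Let $h>h_{\min}$. By Lemma~\ref{lem:convex} the set
\[
   \{(Z,w):\ Z\ge0,\ \tfrac12|w|^2+V(Z)\le h\}
\]
is a compact convex body in a space of dimension $n(n+1)=N(N-1)$, with $(Z_*,0)$ in its interior.
Its boundary is a sphere. The points of the boundary with $Z>0$ form $\cR_h$.
The remaining ones form the compact semi-algebraic set $\mathcal T$ of all points of the body at which $Z$ is singular.
By Alexander duality, \eqref{eqn:alex} will follow once we know that $\mathcal T$ and $\Delta_h$ have the same cohomology.

Consider the compact semi-algebraic set
\[
   \hat{\mathcal T}=\{(Z,w,P):\ (Z,w)\in\mathcal T,\ P\ge0,\ \tr P=1,\ ZP=0\}.
\]
Its projection to $\mathcal T$ is onto and has convex fibres. Its projection to $P$ also has convex fibres.
By Lemma~\ref{lem:face} the image of the second projection consists of the $P$ with $h_{\cP(P)}\le h$.
By the monotonicity in that Lemma, this image is the union of the compact convex sets
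\[
   \Gamma_\cP=\{P\ge0:\ \tr P=1,\ Pe_{ij}=0\text{ for }i\sim j\},
\]
where $\cP$ runs through the vertices of $\Delta_h$.
By the Vietoris--Begle theorem \cite[Section 6.9]{Spanier66}, both projections induce isomorphisms in cohomology.

Several sets $\Gamma_\cP$ intersect in the set that belongs to the finest common coarsening of their partitions.
The intersection is empty exactly when this coarsening has a single cluster.
Now cover $\Delta_h$ by the cones spanned by a vertex $\cP$ and all coarser vertices.
These cones intersect according to the same rule.
So we have two covers with the same nerve, in which all non-empty intersections are contractible.
By the nerve theorem \cite[Theorems 10.6 and 10.7]{Bjorner95}, the union of the $\Gamma_\cP$ is homotopy equivalent to $\Delta_h$.
This proves \eqref{eqn:alex}. It also shows that $\mathcal T$ is empty exactly when $\Delta_h$ is.

The topology is locally constant away from the $h_\cP$ by Theorem~\ref{thm:bif} and Lemma~\ref{lem:values}.
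Suppose these values are distinct, and let $h$ pass $h_\cP$, where $\cP$ has $b\ge2$ clusters.
One vertex is added to $\Delta_h$. All coarser partitions with at least two clusters are already present, and no finer one is.
So the link of the new vertex is the order complex of the proper part of the lattice of partitions of $b$ objects.
This complex has the homotopy type of a wedge of $(b-1)!$ spheres of dimension $b-3$, and is empty for $b=2$ \cite{Wachs07}.
Hence the Euler characteristic of $\Delta_h$ changes by $(-1)^b(b-1)!$.
By \eqref{eqn:alex} the Poincar\'e polynomial of $\cR_h$ changes, and so does that of $U(n)\times\cR_h$.
At $h_{\min}$ the integral manifold ceases to be empty.
\end{proof}

Thus for generic masses the number of bifurcation values is the $N$th Bell number.
For small negative $h$ the only reduced homology of $\cR_h$ is $\Z^{(N-1)!}$ in degree $(N-1)^2$.
For $h\ge0$ the complex $\Delta_h$ is a cone and $\cR_h$ is acyclic.

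For equal masses everything is explicit. By uniqueness the minimum point of $V_C$ is invariant under permutations,
so it is a regular simplex, and for $j$ unit masses $h_C=-j^2(j-1)/16$.
For example, for four unit masses in $\R^6$ the bifurcation values are $-3$, $-9/8$, $-1/2$, $-1/4$ and $0$.
In the four intervals between them $\Delta_h$ is, in turn, empty, four points, seven points, and a connected graph with
first Betti number 6. So $\cR_h$ is first $S^{11}$, and then its only reduced homology is
$H_{10}=\Z^3$, then $H_{10}=\Z^6$, and then $H_9=\Z^6$.

\section{Unequal frequencies}

By Theorem~\ref{thm:bif}, for each $h$ different from the $h_\cP$ the description of $\cM_{L_0,h}$ in
Theorem~\ref{thm:top} remains valid for $\cM_{L,h}$ when $L$ is close enough to $L_0$.
The relative equilibrium itself splits when the frequencies are separated. We end by counting the pieces.

\begin{Lemma}\label{lem:simple}
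For masses outside a proper analytic subset, the eigenvalues of $Z_*$ are simple.
\end{Lemma}
\begin{proof}
The discriminant of $Z_*$ is analytic in the masses, so one example is enough.
We use induction on $N$, the case of two bodies being trivial.
Let $C=\{1,\dots,N-1\}$ have masses for which the statement holds, and let $m_N\to0$.
Let $\zeta$ be the diagonal entry of $Z_*$ on the line $D_C^\perp$. By \eqref{eqn:below} the matrices $Z_*$ stay bounded.
The terms of $V$ that involve the last body tend to zero, so by \eqref{eqn:compress} and Lemma~\ref{lem:face}
\[
   V_C((Z_*)_C)+\tfrac12\zeta\le h_{\min}+o(1)\le h_C+o(1).
\]
Hence $\zeta\to0$, and $(Z_*)_C$ tends to the minimum point of $V_C$.
The eigenvalues of $Z_*$ therefore tend to $0$ and to $n-1$ distinct positive numbers.
\end{proof}

\begin{Lemma}\label{lem:compact}
The relative equilibria whose angular momenta lie in a compact set of invertible matrices form a compact set.
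\end{Lemma}
\begin{proof}
At a relative equilibrium $2K=U$. With Lemma~\ref{lem:nocoll} this bounds $K$ from above and the distances from below.
Since $\Omega L=-G$ has full rank, $\Omega$ is invertible. Put $|\Omega|=(-\Omega^2)^{1/2}$.
From $-\Omega^2x=xA$ we get $|\Omega|x=xA^{1/2}$.
Let $m$ be the total mass and $\rho$ the largest distance.
The identity $\sum m_im_je_{ij}e_{ij}^t=mI$ gives $A\ge m\rho^{-3}I$.
For the orthogonal matrix $\hat\Omega=\Omega|\Omega|^{-1}$ we find
\[
   L_{\hat\Omega}=\langle x,|\Omega|x\rangle\ge m^{1/2}\rho^{-3/2}|x|^2 .
\]
The left hand side is bounded, and the right hand side is at least a constant times $\rho^{1/2}$. So $\rho$ is bounded.
\end{proof}

\begin{Theorem}\label{thm:count}
Let the masses be as in Lemma~\ref{lem:simple}, let $a_1,\dots,a_n$ be distinct real numbers, and let $\tau\ne0$ be small enough.
If $L$ has the frequencies $1+\tau a_j$, then $\cM_L$ contains exactly $(N-1)!$ relative equilibria up to rotation,
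and all of them are non-degenerate. The same holds for all angular momenta close to $L$.
\end{Theorem}
\begin{proof}
Identify $(\R^{2n},L_0)$ with $\mathbb C^n$ and let $a$ be the diagonal matrix with entries $a_j$.
We may take $L=L_0(I+\tau a)$, whose isotropy group is the diagonal torus $T^n$.
The map $z\mapsto(I+\tau a)^{1/2}z$ takes $\cM_{L_0}$ to $\cM_L$ and commutes with $T^n$.
We pull back the energy to a function $H_\tau$ on $\cM_{L_0}$.

By Theorem~\ref{thm:unique} the critical set of $H_0$ is a single non-degenerate orbit of $U(n)$.
By Lemma~\ref{lem:compact} all critical points of $H_\tau$ are close to it for small $\tau$.
Eliminating the normal directions with the implicit function theorem, we are left with a function
$h_{\min}+\tau\phi+O(\tau^2)$ on the flag manifold $T^n\backslash U(n)$.
Here $\phi$ is the derivative of $H_\tau$ with respect to $\tau$ on the critical orbit.

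On that orbit $v=L_0xZ_*$. So in a suitable unitary basis the angular velocity of one of its points is $L_0\omega$,
where $\omega$ is the diagonal matrix of the eigenvalues of $Z_*$. At the other points it is $L_0g\omega g^*$ with $g\in U(n)$.
At a relative equilibrium $dH=dL_\Omega$, and the derivative of $L$ with respect to $\tau$ is $L_0a$. Therefore
\[
   \phi(g)=\tr_{\mathbb C}(g\omega g^*a).
\]
Since $a$ and $\omega$ both have simple eigenvalues, $\phi$ is the standard Morse function on the flag manifold.
Its critical points are the $n!$ permutation matrices. They persist for small $\tau$, and no others appear.
The last statement follows from non-degeneracy and Lemma~\ref{lem:compact}.
\end{proof}

The $(N-1)!$ relative equilibria correspond to the ways of assigning the frequencies of $L$ to the principal axes of the
configuration. For $N=3$ there are two. This agrees with the numerical energy-momentum diagrams of \cite{AD20},
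where a single family turns around at $\mu_1=\mu_2$.
When the frequencies are far apart there can be more, as the three families of minima in \cite{DS20} show.
We do not know how many there are for general $N$.

\begin{thebibliography}{MMW98}

\bibitem[AC98]{AC98}
A.~Albouy and A.~Chenciner, \emph{Le probl\`eme des $n$ corps et les distances mutuelles},
Invent. Math. \textbf{131} (1998), 151--184.

\bibitem[AD20]{AD20}
A.~Albouy and H.~R. Dullin, \emph{Relative equilibria of the 3-body problem in $\R^4$},
J. Geom. Mech. \textbf{12} (2020); arXiv:2002.00649.

\bibitem[AD23]{AD23}
A.~Albouy and H.~R. Dullin, \emph{Bounded orbits for 3 bodies in $\R^4$}, arXiv:2309.14579.

\bibitem[Alb93]{Albouy93}
A.~Albouy, \emph{Integral manifolds of the $N$-body problem}, Invent. Math. \textbf{114} (1993), 463--488.

\bibitem[And71]{Anderson71}
W.~N. Anderson, \emph{Shorted operators}, SIAM J. Appl. Math. \textbf{20} (1971), 520--525.

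\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bir27]{Birkhoff27}
G.~D. Birkhoff, \emph{Dynamical systems}, Amer. Math. Soc. Colloq. Publ. 9, 1927.

\bibitem[Bj\"o95]{Bjorner95}
A.~Bj\"orner, \emph{Topological methods}, Handbook of combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[Cab73]{Cabral73}
H.~E. Cabral, \emph{On the integral manifolds of the $N$-body problem}, Invent. Math. \textbf{20} (1973), 59--72.

\bibitem[DS20]{DS20}
H.~R. Dullin and J.~Scheurle, \emph{Symmetry reduction of the 3-body problem in $\R^4$},
J. Geom. Mech. \textbf{12} (2020); arXiv:1908.04496.

\bibitem[Her98]{Herman98}
M.~Herman, \emph{Some open problems in dynamical systems}, Doc. Math., Extra Volume ICM 1998, II, 797--808.

\bibitem[MMW98]{MMW98}
C.~K. McCord, K.~R. Meyer and Q.~Wang, \emph{The integral manifolds of the three body problem},
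Mem. Amer. Math. Soc. \textbf{132} (1998), no.~628.

\bibitem[Rab97]{Rabier97}
P.~J. Rabier, \emph{Ehresmann fibrations and Palais--Smale conditions for morphisms of Finsler manifolds},
Ann. of Math. \textbf{146} (1997), 647--691.

\bibitem[Sma70]{Smale70}
S.~Smale, \emph{Topology and mechanics I, II}, Invent. Math. \textbf{10} (1970), 305--331, and \textbf{11} (1970), 45--64.

\bibitem[Spa66]{Spanier66}
E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem[Wac07]{Wachs07}
M.~L. Wachs, \emph{Poset topology: tools and applications}, Geometric combinatorics,
IAS/Park City Math. Ser. 13, Amer. Math. Soc., 2007, 497--615.

\end{thebibliography}

\end{document}
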